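# Solitons on backgrounds of arbitrary genus for the delay two-dimensional Toda lattice equation, and all real solutions of its one-dimensional reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real regular $N$-soliton solutions of the delay two-dimensional Toda lattice equations are constructed on theta function backgrounds of every genus. For the one-dimensional reduction, all real solutions on the line are classified, with no assumption of boundedness or decay. Each is a finite-gap solution carrying at most one soliton, and a sharp bound on its genus is obtained.

## 1. Introduction

Differential equations with delay arise when a system responds to its own past, as in car-following and population models. Some of them are integrable, and many of these come from reductions of integrable lattices [1, 2]. Villarroel and Ablowitz [3] solved a delay version of the two-dimensional Toda lattice (2DTL) equation by inverse scattering. Tsunematsu, Nakata, Tanaka and Maruno [4] obtained $N$-soliton solutions of three delay 2DTL equations on a constant background. They remarked that just one soliton remains in the one-dimensional (1DTL) reduction. Multi-soliton solutions of further delay equations followed in [5, 6, 7].

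These works leave two questions open. The first concerns non-constant backgrounds. Without delay, theta function solutions are classical [8], and solitons on such backgrounds are known for the KP and Toda equations [9, 10, 11, 12]. A delay, however, imposes $g$ transcendental conditions on the periods of a curve of genus $g$. Tutiya [13] solved the analogous conditions for the intermediate long wave equation in genus two.

The second question concerns the delay 1DTL equation, which describes the travelling waves of the Toda lattice. Its soliton and cnoidal solutions are due to Toda [14], and Iooss [15] studied small solutions for general chains. To our knowledge, the set of all its solutions has not been determined.

This article answers both questions.

- For every delay and every genus $g$, we construct bounded real solutions of the delay 2DTL equations. The solitons allowed by the reduction condition of [4] can be placed on any of these backgrounds. The solution of [4] is the case $g=0$ (Theorem 1).
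- We list all real solutions of the delay 1DTL equation on the line (Theorem 2). They are parametrized by explicit slit domains together with points of the corresponding isospectral sets. This gives uniqueness of the solitary wave and a sharp bound on the genus (Corollaries 1 and 2).

Our curves are glued along slits, as in Krichever's work on periodic operators [16]. Our slit domains are a two-sided version of the combs of Marchenko and Ostrovskii [17]. One step of the classification, Lemma 2, is an instance of Remling's theorem on fixed points of Toda maps [18, Theorem 2.5]. The new steps are the a priori bound, the determination of the spectra that occur, the converse, and the count.

## 2. The delay 2DTL equations and their multi-soliton solutions on backgrounds of arbitrary genus

The 2DTL equation is
$$\partial_x\partial_y r_n=e^{r_{n+1}}-2e^{r_n}+e^{r_{n-1}}.\tag{1}$$
For real $(\alpha,\beta)\ne(0,0)$, the substitution $r_n(x,y)=r(x+\alpha n,y+\beta n)$ gives
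$$\partial_x\partial_y r=e^{r(x+\alpha,y+\beta)}-2e^{r(x,y)}+e^{r(x-\alpha,y-\beta)}.\tag{2}$$
Put $e^r=1+w$. Up to a linear change of coordinates, the three equations of [4] are the cases
$$(\alpha,\beta)=(h,0),\qquad \left(\tfrac h2,\tfrac h2\right),\qquad \left(\tfrac{h_1+h_2}2,\tfrac{h_1-h_2}2\right).$$
In each case the reduction condition of [4] is
$$\lambda_0(p_j)=\lambda_0(q_j),\qquad \lambda_0(p)=\log p-\alpha p+\beta/p.\tag{3}$$

### 2.1. The curve

The harmonic function $\operatorname{Im}\lambda_0$ is unbounded on the upper half-plane $\mathbb C_+$. Hence, for any $g\geq0$, we can choose $g$ disjoint compact analytic arcs $\gamma_1,\dots,\gamma_g\subset\mathbb C_+$ on which
$$\operatorname{Im}\lambda_0\in\pi\mathbb Z,\qquad \lambda_0'\neq0 .$$
Cut the $p$-sphere along these arcs and their complex conjugates, and glue each bank to its mirror image. The result $\Gamma$ is the Schottky double of $\mathbb C_+\setminus\bigcup\gamma_j$, a compact Riemann surface of genus $g$.

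The function $e^{\lambda_0}=pe^{-\alpha p+\beta/p}$ is real on the arcs, so its values at glued points agree. Thus *$e^{\lambda_0}$ is single-valued, holomorphic and nonzero on $\Gamma\setminus\{0,\infty\}$.*

Take the $g$ cuts as $a$-cycles. As $b$-cycles take disjoint symmetric loops joining the cuts to the negative real axis. Let $\theta$ be the Riemann theta function, with real period lattice $\mathbb Z^g$. Let $\mathcal A$ be the Abel map and $E$ the prime form. We describe the arc $0\le p\le\infty$ by the coordinate $u=p/(1+p)\in[0,1]$, and normalize $E(u,v)\sim u-v$ on the diagonal.

We use the following standard facts [19, Chapters II and VI]. The period matrix is purely imaginary, so $\theta>0$ on $\mathbb R^g$ by Poisson summation. On $[0,1]$, both $\mathcal A$ and $E$ are real, and $E(u,v)$ has the sign of $u-v$. The kernel
$$S_Z(u,v)=\frac{\theta(Z+\mathcal A(u)-\mathcal A(v))}{\theta(Z)E(u,v)}$$
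satisfies Fay's identities [19, Corollaries 2.19 and 2.12]
$$\det\big(S_Z(u_i,v_j)\big)=\frac{\theta\big(Z+\sum_i(\mathcal A(u_i)-\mathcal A(v_i))\big)}{\theta(Z)}\,\frac{\prod_{i<j}E(u_i,u_j)E(v_j,v_i)}{\prod_{i,j}E(u_i,v_j)},\tag{4}$$
$$-S_Z(u,v)S_Z(v,u)=\partial_u\partial_v\log E(u,v)+\sum_{i,j}\mathcal A_i'(u)\mathcal A_j'(v)\,\partial_i\partial_j\log\theta(Z).\tag{5}$$

### 2.2. Solutions of the lattice

For $0<u<1$ put
$$\eta_0(u)=\log\frac{E(u,0)}{E(1,u)},\qquad \eta_1(u)=\frac{\partial_sE(s,u)}{E(s,u)}\bigg|_{s=1},\qquad \eta_2(u)=\frac{\partial_sE(s,u)}{E(s,u)}\bigg|_{s=0}.$$
Put also $W=\mathcal A(0)-\mathcal A(1)$, $U=\mathcal A'(1)$ and $V=\mathcal A'(0)$. For $Z_0\in\mathbb R^g$ let
$$Z=Z_0+nW+xU+yV,\qquad \xi=n\eta_0+x\eta_1+y\eta_2,\qquad K_n(u,v)=S_Z(u,v)e^{\xi(u)-\xi(v)}.$$

Choose $c_j>0$ and $2N$ distinct numbers $0<q_j<p_j$, $j=1,\dots,N$, such that any two intervals $[q_j,p_j]$ are nested or disjoint. Let $u_j=p_j/(1+p_j)$ and $v_j=q_j/(1+q_j)$, and define
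$$\tau_n=\theta(Z)D_n,\qquad D_n=\det\big(\delta_{ij}+c_iK_n(u_i,v_j)\big)_{1\le i,j\le N}.$$

Expand $D_n$ in principal minors. By (4), each minor has the sign of the corresponding Cauchy determinant. That sign is positive, since for nested or disjoint intervals
$$\frac{(u_i-u_j)(v_j-v_i)}{(u_i-v_j)(u_j-v_i)}>0 .$$
So $\tau_n$ is a finite sum of positive terms. Under $n\mapsto n\pm1$, each term changes by a factor bounded above and away from zero. Hence $\log(\tau_{n+1}/\tau_n)$ is bounded.

The $2\times2$ case of (4) can be written as
$$S_{Z+\mathcal A(s)-\mathcal A(s')}(u,v)\,\frac{E(u,s)E(v,s')}{E(u,s')E(v,s)}=S_Z(u,v)-\frac{S_Z(u,s')S_Z(s,v)}{S_Z(s,s')}.\tag{6}$$
Introduce $s_+=S_Z(0,1)$, $s_-=S_Z(1,0)$ and
$$\phi=S_Z(u,1)e^{\xi(u)},\quad\hat\phi=S_Z(u,0)e^{\xi(u)},\quad\psi=S_Z(1,v)e^{-\xi(v)},\quad\hat\psi=S_Z(0,v)e^{-\xi(v)}.$$
Taking $(s,s')=(0,1)$ and $(1,0)$ in (6) gives
$$K_{n+1}=K_n-\phi\hat\psi/s_+,\qquad K_{n-1}=K_n-\hat\phi\psi/s_- .$$
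Differentiating (6) in $s$ at $s=s'=1$ and at $s=s'=0$ gives
$$\partial_xK_n=-\phi\psi,\qquad \partial_yK_n=-\hat\phi\hat\psi .$$
The derivative at $s=s'=0$, evaluated at $v=1$ and at $u=1$, also gives
$$\partial_y\phi=\eta_2(1)\phi-s_+\hat\phi,\qquad\partial_y\psi=-\eta_2(1)\psi-s_-\hat\psi .$$

Now regard $\phi,\hat\phi$ as columns with entries at the $u_i$, and $\psi,\hat\psi$ as rows with entries at the $v_j$. Put
$$L=\big(c_i^{-1}\delta_{ij}+K_n(u_i,v_j)\big),\qquad X=\hat\psi L^{-1}\phi,\qquad Y=\psi L^{-1}\hat\phi .$$
All the variations of $L$ above have rank one, so
$$\frac{D_{n+1}}{D_n}=1-\frac X{s_+},\qquad\frac{D_{n-1}}{D_n}=1-\frac Y{s_-},\qquad\partial_x\log D_n=-\psi L^{-1}\phi .$$
Differentiating the last relation in $y$, we find
$$\partial_x\partial_y\log D_n=s_-X+s_+Y-XY=-s_+s_-\left(\frac{D_{n+1}D_{n-1}}{D_n^2}-1\right).$$
By (5), $\partial_x\partial_y\log\theta(Z)=-s_+s_-+\text{const}$, where
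$$-s_+s_-=\frac{\theta(Z+W)\theta(Z-W)}{E(1,0)^2\,\theta(Z)^2}.$$
Adding the two relations gives
$$\partial_x\partial_y\log\tau_n=e^{r_n}+\text{const},\qquad e^{r_n}:=\frac{\tau_{n+1}\tau_{n-1}}{E(1,0)^2\,\tau_n^2}.$$
The second difference of this equation in $n$ is (1).

### 2.3. The delay reduction

Let $\eta=\eta_0-\alpha\eta_1-\beta\eta_2$. The differentials $d\eta$ and $d\lambda_0$ are meromorphic on $\Gamma$. They have the same principal parts at $p=0$ and $p=\infty$, and no other poles. Both have zero $a$-periods; for $d\lambda_0$ this holds because $\lambda_0$ is single-valued on $\mathbb C_+$. Hence $d\eta=d\lambda_0$.

The $b$-periods of $d\eta_0$, $d\eta_1$, $d\eta_2$ are $2\pi iW$, $2\pi iU$, $2\pi iV$. Since $e^{\lambda_0}$ is single-valued,
$$W-\alpha U-\beta V\in\mathbb Z^g.\tag{7}$$
These are the $g$ period conditions, and the choice of the arcs has solved all of them.

Now impose (3), so that $\eta(u_j)=\eta(v_j)$. The principal minors of $D_n$ depend on $n,x,y$ only through $Z$ modulo $\mathbb Z^g$ and the differences $\xi(u_j)-\xi(v_j)$. Therefore $\tau_n(x,y)=\tau_0(x+\alpha n,y+\beta n)$, and we have proved the following.

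**Theorem 1.** *Let $(\alpha,\beta)\neq(0,0)$ and $g,N\ge0$, and let $\Gamma$ be any curve of Section 2.1. Let the $2N$ distinct numbers $0<q_j<p_j$ satisfy (3), with the intervals $[q_j,p_j]$ pairwise nested or disjoint. For $Z_0\in\mathbb R^g$ and $c_j>0$, put $Z=Z_0+xU+yV$ and*
$$f(x,y)=\theta(Z)\det\big(\delta_{ij}+\Phi_jS_Z(u_i,v_j)\big)_{1\le i,j\le N},$$
$$\Phi_j=c_j\,e^{(\eta_1(u_j)-\eta_1(v_j))x+(\eta_2(u_j)-\eta_2(v_j))y}.$$
*Then $f>0$, and*
$$r=\log\frac{f(x+\alpha,y+\beta)\,f(x-\alpha,y-\beta)}{E(1,0)^2\,f(x,y)^2}$$
*is a bounded real analytic solution of (2).*

For $g=0$ we have $\theta=1$, $E(u,v)=u-v$, $\eta_1=1+p$ and $\eta_2=-1-1/p$. After rescaling the $c_j$, this is the $N$-soliton solution of [4].

Condition (3) does not depend on the arcs. Nested pairs exist for every $N$ whenever $\lambda_0$ has a local extremum on $(0,\infty)$. This holds, for example, for $(h,0)$ with $h>0$, for $(h/2,h/2)$ with $0<h<1$, and whenever $\alpha\beta<0$.

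For $g\geq1$ the background depends on all $g$ phases. Indeed, $W\ne0$ in the Jacobian by Abel's theorem, so $\theta(Z+W)\theta(Z-W)/\theta(Z)^2$ has the theta divisor as its polar set. No nonzero translation of the Jacobian preserves that divisor.

## 3. The delay 1DTL equation and all of its real solutions

If $\alpha=\beta=h/2$ and $r$ depends only on $z=x+y$, then (2) becomes
$$r''(z)=e^{r(z+h)}-2e^{r(z)}+e^{r(z-h)}.\tag{8}$$
We may assume $h>0$. By a *solution* we mean any real $C^2$ function on $\mathbb R$ satisfying (8).

### 3.1. The a priori bound and the monodromy matrix

Let $\chi(z)=\max(h-|z|,0)$.

**Lemma 1.** *Every solution is bounded, and there is a constant $\Lambda$ such that*
$$r=\chi*e^r-\Lambda-2\log h.\tag{9}$$

*Proof.* Since $\chi''=\delta_h-2\delta_0+\delta_{-h}$, we have $r=\chi*e^r+C+Dz$ for constants $C$ and $D$. Let $I$ be any interval of length $h/2$, and let $\mu=\int_Ie^r$. On $I$ we have $\chi*e^r\ge h\mu/2$. Exponentiating and integrating over $I$ gives
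$$\mu e^{-h\mu/2}\ge\frac h2\exp\Big(\min_I(C+Dz)\Big).$$
The left side is bounded, so $D=0$. The left side also tends to zero as $\mu\to\infty$, so $\mu$ is bounded independently of $I$. Hence $C\le r\le C+4h\sup_I\mu$. ∎

Given a solution, put
$$a_n(t)=e^{r(t+nh)/2},\qquad b_n(t)=\int_{t+(n-1)h}^{t+nh}e^{r(z)}\,dz.$$
By (9), these satisfy the Toda equations
$$\dot a_n=\tfrac12a_n(b_{n+1}-b_n),\qquad\dot b_n=a_n^2-a_{n-1}^2.\tag{10}$$
They define a bounded Jacobi matrix $J_r(t)$, acting by $(J\psi)_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1}$.

For any bounded Jacobi matrix $J(0)$ with $a_n>0$, the system (10) has a unique global bounded solution $J(t)$ [20, Theorem 12.6]. We set up the monodromy for this general $J(t)$, because the converse will need it.

Write $J\psi=\zeta\psi$ as $\Psi_n=A_n\Psi_{n-1}$, where $\Psi_n=(\psi_{n+1},a_n\psi_n)^T$, and put
$$A_n=\frac1{a_n}\begin{pmatrix}\zeta-b_n&-1\\a_n^2&0\end{pmatrix},\qquad B_n=\begin{pmatrix}\frac12(\zeta-b_{n+1})&-1\\a_n^2&-\frac12(\zeta-b_{n+1})\end{pmatrix}.$$
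Equations (10) give $\dot A_n=B_nA_n-A_nB_{n-1}$. Let $\dot T_n=B_nT_n$ with $T_n(0)=I$. Then $A_n(t)T_{n-1}(t)=T_n(t)A_n(0)$. The matrix
$$M(\zeta)=T_0(h)A_1(0)^{-1}$$
is entire, is real for real $\zeta$, and has determinant one.

Let $J_{>n}$ and $J_{\le n}$ be the half-line restrictions of $J$, and define
$$m_n^+=\langle\delta_{n+1},(\zeta-J_{>n})^{-1}\delta_{n+1}\rangle,\qquad m_n^-=\langle\delta_n,(\zeta-J_{\le n})^{-1}\delta_n\rangle,\qquad F_n=\begin{pmatrix}1&m_n^+\\a_n^2m_n^-&1\end{pmatrix}.$$
The two columns of $F_n$ are the vectors $\Psi_n$ of the solutions that are square summable at $-\infty$ and at $+\infty$, respectively. The matrix $F_n$ is holomorphic and invertible in $\mathbb C_+$ and near $\infty$, with $F_n(\infty)=I$. It determines $J$.

Since $T_n(t)$ is bounded uniformly in $n$, it preserves square summability. So $T_n(t)$ maps each column of $F_n(0)$ to a multiple of the same column of $F_n(t)$. Likewise $A_n$ maps the columns of $F_{n-1}$ to multiples of those of $F_n$.

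For the second column, $A_1$ contributes the factor $a_1m_0^+$, and the time evolution is read from the second row of $B_0$. Using $\det M=1$ for the first column, we get
$$MF_1(0)=F_0(h)\operatorname{diag}\left(e^{-\lambda_J}\frac{\det F_1(0)}{\det F_0(h)},\ e^{\lambda_J}\right),\tag{11}$$
where
$$\lambda_J=-\log\big(a_1(0)m_0^+(0)\big)+\int_0^h\left(a_0^2m_0^+-\frac{\zeta-b_1}2\right)dt .$$
This function is holomorphic in $\mathbb C_+$. Since $m_0^+=\zeta^{-1}+b_1\zeta^{-2}+\cdots$,
$$\lambda_J=-\frac{h\zeta}2+\log\zeta+\left(\frac12\int_0^hb_1\,dt-\log a_1(0)\right)+\frac1\zeta\left(\int_0^ha_0^2\,dt-b_1(0)\right)+O(\zeta^{-2}).\tag{12}$$
The remainder is a real power series in $1/\zeta$ that converges near $\infty$.

We also need the Green functions $G_n=\langle\delta_n,(\zeta-J)^{-1}\delta_n\rangle$. They satisfy $G_n=m_n^-/\det F_n$ and $G_{n+1}=m_n^+/\det F_n$. Hence, for some function $H_n$,
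$$Q_n:=F_n\begin{pmatrix}-1&0\\0&1\end{pmatrix}F_n^{-1}=\begin{pmatrix}-H_n&2G_{n+1}\\-2a_n^2G_n&H_n\end{pmatrix}.$$
The relations $Q_nA_n=A_nQ_{n-1}$ and $\det Q_n=-1$ give
$$(\zeta-b_n)H_n=(\zeta-b_n)^2G_n+a_n^2G_{n+1}-a_{n-1}^2G_{n-1},\qquad H_n^2=1+4a_n^2G_nG_{n+1}.\tag{13}$$

Now take $J=J_r$ and write $\lambda=\lambda_r$ for $\lambda_J$. By (9) and the definition of $b_n$, (12) becomes
$$\lambda=-\frac{h\zeta}2+\log(h\zeta)+\frac\Lambda2+O(\zeta^{-2}).\tag{14}$$
We call a function *normalized* if it has the form (14) for some real $\Lambda$, with a convergent real series as remainder.

Since $F_0(h)=F_1(0)$, (11) gives
$$M=\cosh\lambda\cdot I+\sinh\lambda\cdot Q_1(0).\tag{15}$$
Thus $\Delta=\operatorname{tr}M=2\cosh\lambda$ is a real entire function. By (14), $\Delta\to\pm\infty$ as $\zeta\to\pm\infty$. Therefore
$$\Sigma=\{\zeta\in\mathbb R:|\Delta(\zeta)|\le2\}$$
is a finite union of compact intervals and points, and it contains an interval.

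Let $\mathcal R(\Sigma)$ be the set of bounded Jacobi matrices, with $a_n>0$, that have spectrum in $\Sigma$ and are reflectionless on $\Sigma$. The latter means that $\operatorname{Re}G_n(\zeta+i0)=0$ for all $n$ and almost all $\zeta\in\Sigma$.

**Lemma 2.** $J_r(0)\in\mathcal R(\Sigma)$.

*Proof.* Conjugating (15) by transfer matrices shows that $\sinh\lambda\cdot G_n$ is a real entire function for every $n$. On $\mathbb R\setminus\Sigma$, $\sinh\lambda$ is real and nonzero, so every $G_n$ is real analytic there. Hence there is no spectrum outside $\Sigma$. Where $|\Delta|<2$, $\sinh\lambda$ is imaginary and nonzero, so $G_n$ is imaginary. ∎

For a constant solution, put $\sigma=he^{r/2}$ and $\zeta=b_0+2a_0\cosh\vartheta$, with $\operatorname{Re}\vartheta>0$ and $0<\operatorname{Im}\vartheta<\pi$. Then $m_0^+=e^{-\vartheta}/a_0$, and
$$\lambda=\vartheta-\sigma\sinh\vartheta,\qquad\Lambda=\sigma^2-2\log\sigma.\tag{16}$$

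### 3.2. The slit domains

A *label* $(d,\ell)$ consists of a number $d\ge0$ and numbers $\ell_{-k},\dots,\ell_k\ge0$, where $k=\lfloor d/\pi\rfloor$. Put
$$\Omega_0=\{\operatorname{Im}\lambda<0\}\cup\{\operatorname{Re}\lambda>0,\ \operatorname{Im}\lambda<\pi\},$$
$$\Omega(d,\ell)=\Omega_0\setminus\Big([-id,0]\cup[0,\ell_0]\cup\bigcup_{j=1}^k\big([-\ell_{-j},\ell_j]-\pi ij\big)\Big).$$
The removed set is a tree. A vertical stem of length $d$ hangs from the corner $0$ of $\Omega_0$, and horizontal teeth are attached to it at heights in $\pi\mathbb Z$.

Let $\nu$ be the number of teeth, that is, of positive $\ell_j$. Call the label *solitonic* if $d=\pi k$ and $\ell_k\ell_{-k}>0$. For $k=0$ this means $d=0$ and $\ell_0>0$.

**Lemma 3.** *For every solution, $\lambda_r$ maps $\mathbb C_+$ conformally onto $\Omega(d,\ell)$ for exactly one label.*

*Proof.* We have $(\lambda')^2=\Delta'^2/(\Delta^2-4)$, whose poles are at most simple. So $\lambda$ extends continuously to $\mathbb R$.

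Call the $g+1$ nondegenerate components of $\Sigma$ bands. On the bands, $\operatorname{Re}\lambda=0$. On each complementary interval, $\operatorname{Im}\lambda$ is a constant in $\pi\mathbb Z$. By (14), this constant is $\pi$ on the left unbounded interval and $0$ on the right one.

Let $R_0$ be the monic polynomial with simple zeros at the band edges, and take $\sqrt{R_0}\sim\zeta^{g+1}$. The function $P=\lambda'\sqrt{R_0}$ is holomorphic in $\mathbb C_+$ and real on $\mathbb R$ apart from finitely many points. Its square has no real pole, because a simple real zero of $\Delta^2-4$ is a band edge. By reflection and (14), $P$ is a real polynomial with leading term $-\frac h2\zeta^{g+1}$.

Since $\operatorname{Re}\lambda$ vanishes at both ends of each of the $g$ gaps between bands, $P$ has a zero $\zeta_j$ in each gap. Its remaining zero $\zeta_*$ is then real, and
$$\lambda'=\frac h2(\zeta_*-\zeta)\rho(\zeta),\qquad\rho=\frac{\prod_{j=1}^g(\zeta-\zeta_j)}{\sqrt{R_0}}.$$
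Inside the bands, $\rho$ is imaginary with $\operatorname{Im}\rho<0$. Outside them it is real. It is positive just to the right of each band and negative just to the left.

We now follow $\lambda$ as $\zeta$ increases along $\mathbb R$. On the bands, $\operatorname{Im}\lambda$ strictly decreases for $\zeta<\zeta_*$ and strictly increases for $\zeta>\zeta_*$. It therefore descends from $\pi$ to a minimum $-d\le0$ and then rises to $0$. In particular, $\zeta_*$ lies to the right of the first band edge. The complementary intervals contribute as follows.

- On the left unbounded interval, $\lambda$ moves monotonically from $+\infty+\pi i$ to $\pi i$.
- On a gap to the left of $\zeta_*$, the signs of $\lambda'$ are $+,-$. So $\lambda$ runs out and back along a tooth pointing right, at a height in $\{0,-\pi,\dots,-k\pi\}$.
- On a gap to the right of $\zeta_*$, the signs are $-,+$. This gives a tooth pointing left. Its height is in $\{-\pi,\dots,-k\pi\}$, since a band on which $\operatorname{Im}\lambda$ increases follows.
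- On a gap containing $\zeta_*$, $\lambda'$ is positive near both ends and has integral zero, so the signs are $+,-,+$. Then $\lambda$ runs around a right tooth and a left tooth at height $-d=-k\pi$, with $k\geq 1$.
- On the right unbounded interval, $\lambda$ decreases from $0$ to $-\infty$, unless the interval contains $\zeta_*$. In that case $d=0$, and $\lambda$ first increases to some $\ell_0>0$.

By strict monotonicity on the bands, each height occurs at most once on each side. Thus $\lambda(\mathbb R)$ runs once along $\partial\Omega_0$ and twice, in opposite directions, along the tree of a label $(d,\ell)$.

Apply the argument principle on large half-discs, using (14). The tree contributes nothing to the winding number. So a value outside $\lambda(\mathbb R)$ is taken once in $\mathbb C_+$ if it lies in $\Omega_0$, and otherwise is not taken.

Finally, suppose that an interior point and a real point had the same image. By the open mapping theorem, some nearby value outside $\lambda(\mathbb R)$ would be taken twice, which is impossible. So $\lambda$ is a conformal map onto $\Omega(d,\ell)$, and this domain determines the label. ∎

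From (16) we can read off the labels of the constant solutions. If $\sigma\ge1$, then $\ell=0$ and
$$d=Y(\sigma):=\max_{0\le\omega\le\pi}(\sigma\sin\omega-\omega)=\sqrt{\sigma^2-1}-\arccos\frac1\sigma .$$
If $\sigma<1$, then $d=0$ and $\ell_0=\max_{\vartheta>0}(\vartheta-\sigma\sinh\vartheta)$. Every label of the form $(d,0)$ or $(0,\ell_0)$ arises from exactly one $\sigma$.

**Lemma 4.** *For each label there is exactly one normalized conformal map $\lambda^{d,\ell}:\mathbb C_+\to\Omega(d,\ell)$. Its constant $\Lambda(d,\ell)$ increases strictly when the tree grows, and continuously as the teeth are lengthened. Moreover $\Lambda(0,0)=1$.*

*Proof.* The constant solution with $\sigma=1$ provides $\lambda^{0,0}$, with $\Lambda=1$. The preimage of $\Omega(d,\ell)$ under $\lambda^{0,0}$ is a simply connected domain, obtained from $\mathbb C_+$ by removing a bounded tree.

By the Riemann mapping theorem and reflection, for each real $c$ this domain is the image of $\mathbb C_+$ under a unique conformal map
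$$\varphi=\zeta+c-s/\zeta+\cdots .$$
The series is real and converges near $\infty$, and $s\geq 0$ is the half-plane capacity of the removed tree. Now
$$\lambda^{0,0}\circ\varphi=-\frac{h\zeta}2+\log(h\zeta)+\frac{1-hc}2+\frac{c+hs/2}\zeta+O(\zeta^{-2}).$$
This is normalized exactly when $c=-hs/2$. Any normalized conformal map onto $\Omega(d,\ell)$ has this form, so existence and uniqueness follow, with
$$\Lambda(d,\ell)=1+\tfrac12h^2s.$$
Half-plane capacity is strictly increasing under inclusion and is continuous along growing slits [21, Chapters 3 and 4]. ∎

The map $\lambda^{d,\ell}$ is a Schwarz–Christoffel map and extends continuously to $\mathbb R$. Put
$$\Sigma(d,\ell)=\{\zeta\in\mathbb R:\operatorname{Re}\lambda^{d,\ell}(\zeta)=0\}.$$
Each tooth produces one gap, so this compact set has $\nu$ gaps. It has an isolated point exactly when the label is solitonic. There is then only one such point, namely the preimage of $-id$ on the lower bank of the lowest slit.

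### 3.3. The converse and the classification

**Lemma 5.** *For every label and every $J\in\mathcal R(\Sigma(d,\ell))$, there is a solution $r$ with $J_r(0)=J$ and $\lambda_r=\lambda^{d,\ell}$.*

*Proof.* Write $\lambda=\lambda^{d,\ell}$ and $\Sigma=\Sigma(d,\ell)$. At each real $\zeta$, either $\operatorname{Re}\lambda=0$ or $\operatorname{Im}\lambda\in\pi\mathbb Z$. By reflection, $\Delta=2\cosh\lambda$ is entire, and $\Sigma=\{\zeta\in\mathbb R:|\Delta|\le2\}$.

Let $R$ be the monic polynomial of degree $2\nu+2$ whose zeros are the endpoints of the components of $\Sigma$, with an isolated point counted twice. The function $\Delta^2-4$ vanishes at these points. At an isolated point it vanishes to order at least two, because it does not change sign there. Hence $\sinh\lambda/\sqrt R$ has an entire square. It is also real on $\mathbb R$, so it is entire.

In each gap of $\Sigma$, $G_n$ is real and strictly decreasing. Almost everywhere on $\Sigma$ its argument is $-\pi/2$. The exponential representation of Herglotz functions [20, Section 8.1] therefore gives
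$$G_n=\frac{\prod_{j=1}^\nu(\zeta-\mu_{j,n})}{\sqrt R},$$
with one $\mu_{j,n}$ in the closure of each gap. So $\sinh\lambda\cdot G_n$ is entire for every $n$.

By the first relation in (13), $\sinh\lambda\cdot H_n$ is meromorphic. By the second, its square is entire, so it is entire too. Hence
$$\widetilde M=\cosh\lambda\cdot I+\sinh\lambda\cdot Q_1(0)=F_1(0)\operatorname{diag}(e^{-\lambda},e^\lambda)F_1(0)^{-1}$$
is entire with determinant one.

Evolve $J$ by (10) and form $M$. By (11), the entire matrix $M\widetilde M^{-1}$ satisfies
$$M\widetilde M^{-1}F_1(0)=F_0(h)\operatorname{diag}\left(e^{\lambda-\lambda_J}\frac{\det F_1(0)}{\det F_0(h)},\ e^{\lambda_J-\lambda}\right).\tag{17}$$
By (12) and (14), $\lambda_J-\lambda$ is holomorphic and real at $\infty$. Liouville's theorem then gives $M\widetilde M^{-1}=\operatorname{diag}(\kappa^{-1},\kappa)$ for a constant $\kappa>0$.

The second column of (17) now reads
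$$e^{\lambda_J-\lambda}=\kappa,\qquad m_1^+(0)=\kappa^2m_0^+(h).$$
Both Weyl functions are asymptotic to $1/\zeta$, so $\kappa=1$. Therefore $\lambda_J=\lambda$, and (17) gives $F_1(0)=F_0(h)$.

Thus $J(h)$ is the shift of $J(0)$. By uniqueness for (10),
$$a_n(t)=a_0(t+nh),\qquad b_n(t)=b_0(t+nh).$$
So $r=2\log a_0$ solves (8). By (10), $b_0(z)-\int_{z-h}^ze^r$ is constant. This constant is zero, because the coefficient of $1/\zeta$ in (12) vanishes. Hence $J=J_r(0)$. ∎

A solution is determined by $J_r(0)$, again by uniqueness for (10). Lemmas 1–5 therefore give the classification.

**Theorem 2.** *Every real solution of (8) on $\mathbb R$ is bounded and has exactly one label $(d,\ell)$, defined by $\lambda_r=\lambda^{d,\ell}$. Every label occurs. The map $r\mapsto J_r(0)$ is a bijection from the solutions with label $(d,\ell)$ onto $\mathcal R(\Sigma(d,\ell))$. For these solutions, the constant in (9) is $\Lambda(d,\ell)$.*

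The sets $\mathcal R(\Sigma)$ and their Toda evolution are known explicitly. Inserting the known formulas writes every solution as
$$e^{r(z)}=\tilde a^2\,\frac{f(z+h)f(z-h)}{f(z)^2},$$
where $\tilde a>0$ is a constant depending on the label. There are two cases.

1. **The label is not solitonic.** Then $\mathcal R(\Sigma)$ is the $\nu$-dimensional torus of finite-gap matrices with spectrum $\Sigma$ [20, Chapters 8, 9 and 13]. We have $f=\theta(Z_0+zU)$ with $Z_0\in\mathbb R^\nu/\mathbb Z^\nu$. Here $\theta$ belongs to the hyperelliptic curve of $\sqrt R$, and $U$ is the frequency vector of (10).

2. **The label is solitonic, with isolated point $\zeta_0$.** Then $\mathcal R(\Sigma)$ consists of the $(\nu-1)$-dimensional torus for $\Sigma\setminus\{\zeta_0\}$ and of the matrices obtained from it by inserting the eigenvalue $\zeta_0$. The insertion, and its inverse, are given by double commutation [22, 9]. We have
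$$f=\theta(Z_0+zU)\Big(1+\gamma\sum_{j\le0}\psi_j(z)^2\Big),\qquad\gamma\ge0 .$$
Here $\psi$ is a real solution of the background problem at $\zeta_0$ that is square summable at $-\infty$ and evolves by $\dot\Psi_n=B_n\Psi_n$. The background has $M(\zeta_0)=\pm I$ by (15), so $\psi_{j+1}(z)^2=\psi_j(z+h)^2$.

In particular, no solution carries more than one soliton, whatever its background. This proves the remark in [4] for all real solutions on the line.

The soliton need not sit on a constant background. The labels with $d=\pi$, $\ell_0=0$ and $\ell_{\pm1}>0$ give a soliton that travels on a cnoidal wave at the speed of that wave. Solitonic labels with more teeth give backgrounds of every higher genus.

**Corollary 1.** *A solution that has a limit as $z\to+\infty$ or as $z\to-\infty$ is either constant or the Toda soliton*
$$e^{r}=\frac{\vartheta^2}{h^2}\left(\frac1{\sinh^2\vartheta}+\operatorname{sech}^2\frac{\vartheta(z-z_0)}h\right),\qquad\vartheta>0,\quad z_0\in\mathbb R .$$

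*Proof.* Translating $r$ by $t$ conjugates $M$ by $T_1(t)$, so $\Delta$ is unchanged. Also, $\Delta$ depends continuously on the restriction of $r$ to $[0,2h]$. The limit of $r$ is finite by Lemma 1. Hence $r$ has the same $\Delta$, and so the same label, as a constant solution.

For a label $(d,0)$, case 1 gives only that constant. For a label $(0,\ell_0)$ with $\ell_0>0$, case 2 gives the constant and $f=1+\gamma e^{2\vartheta z/h}$, where $\vartheta=\sigma\sinh\vartheta$. The latter is the stated soliton. ∎

**Corollary 2.** *Every solution has $\Lambda\ge1$, with equality only for $r=-2\log h$. For $\Lambda>1$, let $\sigma>1$ solve $\sigma^2-2\log\sigma=\Lambda$. Then every solution with this $\Lambda$ satisfies*
$$\nu\le2\left\lceil\frac{\sqrt{\sigma^2-1}-\arccos(1/\sigma)}\pi\right\rceil-1,\tag{18}$$
*where $\nu$ is its genus, increased by one if the label is solitonic. Every integer from $0$ to this bound is the genus of a solution with the given $\Lambda$.*

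*Proof.* The first statement follows from Lemma 4 and Theorem 2. Put $Y=Y(\sigma)$, so that $\Lambda=\Lambda(Y,0)$.

Suppose a solution with this $\Lambda$ has $\ell\ne0$. Then
$$\Lambda(d,0)<\Lambda(d,\ell)=\Lambda(Y,0),$$
so $d<Y$. Hence $k\le\lceil Y/\pi\rceil-1$, and $\nu\le2k+1$ gives (18).

For sharpness, genus $0$ is given by the constant solution. For positive genus, put $k=\lceil Y/\pi\rceil-1$ and choose $d\in(\pi k,Y)$. Choose any subset of $\{-k,\dots,k\}$ containing $0$. Set $\ell_j=\varepsilon$ on that subset and $\ell_j=0$ elsewhere.

The number $\Lambda(d,\ell)$ is continuous in $\varepsilon$ and is less than $\Lambda$ at $\varepsilon=0$. It is at least $\Lambda(0,\varepsilon)$, which tends to infinity with $\varepsilon$ by (16). So it equals $\Lambda$ for some $\varepsilon>0$. This label is not solitonic, and its genus is the size of the subset. ∎

The linear waves $e^{iKz/h}$ about the constant solution with parameter $\sigma$ satisfy $K=2\sigma|\sin(K/2)|$. When $Y\notin\pi\mathbb Z$, the right side of (18) is exactly the number of positive roots $K$. So at a given $\Lambda$, solutions of any amplitude have no more phases than this linearized equation.

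In particular, let $x_1\approx4.4934$ be the first positive root of $\tan x=x$, and put
$$\Lambda_1=1+x_1^2-\log(1+x_1^2)\approx18.14 .$$
For $\Lambda\le\Lambda_1$, the constants, the cnoidal waves and the Toda soliton are the only solutions. Solutions of genus two and three exist for every $\Lambda>\Lambda_1$.

## 4. Conclusions

The multi-soliton solutions of the delay 2DTL equations have been extended from the constant background to real regular backgrounds of every genus. The period conditions imposed by the delay are solved by cutting the spectral plane along level curves of $\operatorname{Im}\lambda_0$.

For the delay 1DTL equation, the real solutions on the line have been determined completely. Equivalently, all travelling waves of the Toda lattice with nonzero speed have been found. Theorem 1, by contrast, is an existence result. We have not classified the solutions of the two-dimensional equation (2).
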